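\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ff}{\varphi}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Finite rank vector bundles on twisted inductive limits of grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of morphisms of grassmannians is twisted if infinitely many of the morphisms have degree greater than one. It was conjectured, and later stated as a theorem, that every finite rank vector bundle on a twisted sequence is trivial. We give a counterexample and classify all bundles. They correspond to the representations of $PGL(k)$ if the tautological bundles eventually have constant rank $k$ and pull back to one another up to twist and duality, and they are trivial otherwise. For a twisted sequence of arbitrary rational homogeneous varieties of Picard number one, the bundles correspond to the representations of a group which is trivial or equals $PGL(k)$, $SO(m)$ or $Sp(m)$. All these groups occur. We also prove that every bundle on a sequence of grassmannians which does not stabilize is eventually homogeneous.

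Mathematics Subject Classification: Primary 14J60, Secondary 14M15, 32L05.
\end{abstract}

\section{Introduction}

The Barth--Van de Ven--Tyurin (BVT) Theorem says that a vector bundle of finite rank on $\P^\infty$ splits into line bundles, \cite{BV}, \cite{T}, \cite{S1}. E. Sato showed that bundles on $G(k,\infty)$ are homogeneous, \cite{S2}. J. Donin and I. Penkov \cite{DP} began the study of general sequences of morphisms
\begin{equation}\label{seq}
X_1\xrightarrow{\ff_1}X_2\xrightarrow{\ff_2}\cdots
\end{equation}
of grassmannians. Such a sequence is {\em linear} if $\deg\ff_N=1$ for almost all $N$, and {\em twisted} otherwise. They proved that every bundle on a twisted sequence of projective spaces is trivial, and asked whether bundles on an arbitrary sequence of grassmannians are homogeneous. I. Penkov and A. Tikhomirov made this precise in \cite[Conjecture 1.1]{PT1}: every bundle should be semisimple, homogeneous on $X_N$ for large $N$, and trivial if the sequence is twisted. They proved this for linear sequences and for bundles of rank two. Triviality in all ranks is asserted in \cite{PT2} for sufficiently twisted sequences and in \cite{PT3} for all twisted sequences. Further linear ind-varieties are treated in \cite{PT4}.

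The assertion of triviality is false. For $2\le k<\dim V$ consider the closed immersion
\begin{equation}\label{ex}
\ff:G(k,V)\to G(k,V\ot\wedge^kV),\qquad W\mapsto W\ot\wedge^kW.
\end{equation}
It pulls the tautological bundle back to $S\ot\OO(-1)$, where $S$ is the tautological bundle on $G(k,V)$. Hence it has degree $k+1$ and pulls $\End S$ back to $\End S$. Iterating (\ref{ex}) gives a twisted sequence, even a sufficiently twisted one, on which the bundles $\End S$ form a nontrivial vector bundle. So the main theorems of \cite{PT2} and \cite{PT3} do not hold as stated, and the description of bundles on twisted sequences has to be taken up again.

In this paper we give that description. We allow the $X_N$ to be arbitrary {\em generalized grassmannians}, i.e. varieties $G/P$ with $G$ simple and $P$ maximal parabolic. The morphisms need not be equivariant or injective.

Our main result (Theorem \ref{main}) states that the category of vector bundles on a twisted sequence is the category of representations of a group $H$, which is trivial or is one of $PGL(k)$, $SO(m)$, $Sp(m)$. Each of these groups occurs. For ordinary grassmannians we determine $H$ from the morphisms (Theorem \ref{grass}): the only obstruction to triviality is the one seen in (\ref{ex}). We also show (Theorem \ref{hom}) that on any sequence of ordinary grassmannians which does not stabilize, every bundle is a direct sum of irreducible homogeneous bundles on $X_N$ for large $N$. This answers the question of \cite{DP} and proves the semisimplicity and homogeneity predicted in \cite{PT1} for twisted sequences.

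These results follow from a statement about one morphism (Theorem \ref{one}): a bundle on a generalized grassmannian of large dimension is homogeneous if its pull-back under a nondegenerate morphism is a prescribed bundle. The bound on the dimension does not depend on the degree of the morphism.

The idea of playing Chern classes on a surface against splitting types on its curves comes from \cite{T} and \cite{DP}. The use of the Grauert--M\"ulich argument to bound the generic splitting type appears, in rank two, in \cite{PT1}; see \cite{OSS} and \cite{DFG} for this argument in general. Subsection \ref{ssb} is a quantitative version of Sato's theorem and rests on the effective BVT Theorem of \cite{CT}. The main new step is the bound on the second Chern character in Proposition \ref{key}. We use no result of \cite{PT2} or \cite{PT3}.

\section{Preliminary results}

\subsection{Notation}

We work over $\C$, and all vector bundles have finite rank. On a surface we regard $\ch_2$ as a number, and on $\P^n$ we evaluate it on a plane. A bundle is {\em $K$-bounded} on a curve $\P^1\to Z$ if its pull-back is $\oplus_j\OO(d_j)$ with all $|d_j|\le K$. In statements involving numbers $r$ and $K$, the constants $K',K_1,K_2$ depend only on $r$ and $K$.

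Let $G$ be a simply connected simple group with simple roots $\Pi$, fundamental weights $\omega_\gamma$ and flag variety $\BB=G/B$. For $\Gamma\subset\Pi$, let $P_\Gamma\supset B$ be the parabolic subgroup whose Levi factor has simple roots $\Gamma$. The fibers of $\BB\to G/P_{\{\gamma\}}$ are the {\em $\gamma$-lines}. The line bundle $\LL_\mu$ has degree $\langle\mu,\gamma^\vee\rangle$ on the $\gamma$-lines, and we write $\mu$ for its first Chern class. The class of a curve in $\BB$ is written $\lambda=\sum\lambda_\gamma\gamma^\vee$, with $\lambda_\gamma\ge0$.

For $\gamma\ne\gamma'$, let $\Sigma_{\gamma\gamma'}$ be the union of the $\gamma$-lines which meet a fixed $\gamma'$-line. It is a Hirzebruch surface $\F_e$ with $e=-\langle\gamma,\gamma'^\vee\rangle\le3$, and the $\gamma'$-line is a section with self-intersection $-e$.

Let $X=G/P_{\Pi\setminus\{\alpha\}}$ be a generalized grassmannian. We denote by $\pi:\BB\to X$ the projection, by $h$ the ample generator of the Picard group, so that $\pi^*h=\omega_\alpha$, and by $I$ the set of neighbors of $\alpha$ in the Dynkin diagram. By {\em lines} in $X$ we mean the images of $\alpha$-lines. The Schubert surfaces $\pi(\Sigma_{\alpha\beta})$, $\beta\in I$, form a basis of $H_4(X)$, so $b_4(X)=|I|\le3$. For ordinary grassmannians $b_4\le2$. A morphism $\ff$ of generalized grassmannians has {\em degree} $d$ if $\ff^*h=dh$. If it is not constant, it is finite.

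We will use four facts.

(F1) A bundle on $\BB$ which is trivial on all $\gamma$-lines for $\gamma\in\Gamma$ is a pull-back from $G/P_\Gamma$. Indeed, a bundle on a flag variety which is trivial on all Schubert lines is trivial, \cite{P}, and this applies to the fibers of $\BB\to G/P_\Gamma$.

(F2) Any two $\alpha$-lines are joined by a chain of $\alpha$-lines in which consecutive members are fibers of a translate of some $\Sigma_{\alpha\gamma}$. This holds because any two points of $\BB$ are joined by a chain of Schubert lines.

(F3) Let $F'$ be a saturated subsheaf of a bundle $F$ on $\BB$ or $X$. If $F$ is $K$-bounded on a rational curve, then $c_1(F')$ has degree at most $K\rk F'$ on that curve. Indeed, $F$ is $K$-bounded on a general translate of the curve, and $F'$ is a subbundle along this translate.

(F4) Let $\alpha\notin\Gamma$, and suppose that $\Gamma$ contains a chain of type $A_{m-1}$, $m\ge2$, which starts at a neighbor $\beta$ of $\alpha$. Put $e=-\langle\alpha,\beta^\vee\rangle$. Then there is a morphism $g:\P^m\to G/P_\Gamma$ which maps a line onto the image of an $\alpha$-line, and a plane onto the image of $\Sigma_{\alpha\beta}$, both with degree $e$. Indeed, the group $SL(m)$ attached to the chain fixes the base point of $G/P_\Gamma$. It moves the image of the $\alpha$-line through this point in a family $\P(\OO\oplus\OO(e))\to\P^{m-1}$, whose negative section is contracted. This gives a morphism from the weighted projective space $\P(1,\dots,1,e)$, which we compose with the standard covering $\P^m\to\P(1,\dots,1,e)$.

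\subsection{Estimates on ruled surfaces}

Let $F$ be a vector bundle on the total space of a $\P^1$-bundle over a smooth variety. Suppose that its restriction to the general fiber is $\oplus_{i=1}^t\OO(s_i)^{r_i}$, with $s_1>\dots>s_t$. The {\em relative Harder--Narasimhan filtration} $0=F_0\subset F_1\subset\dots\subset F_t=F$ consists of saturated subsheaves such that $F_i/F_{i-1}$ restricts to $\OO(s_i)^{r_i}$ on the general fiber. The $F_i$ are subbundles along all fibers with the generic splitting type. Put
\begin{equation}\label{theta}
u=\sum_ir_is_i^2,\qquad
\theta=\sum_is_i\,c_1(F_i/F_{i-1})=s_tc_1(F)+\sum_{i<t}(s_i-s_{i+1})c_1(F_i).
\end{equation}
On $\F_e$ we denote by $\ell$ a fiber and by $\sigma$ a section with $\sigma^2=-e$.

\begin{lemma}\label{ruled}
a) For a bundle $F$ on $\F_e$ we have $\ch_2(F)\le eu/2+\theta\cdot\sigma$.

b) Let $F$ be a bundle on $\P^2$ whose restriction to some line is filtered by line bundles of degrees $a_j$. Then $\ch_2(F)\le\frac12\sum a_j^2$.
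\end{lemma}

\begin{proof}
a) Put $\zeta=\sigma+e\ell$ and $Q_i=(F_i/F_{i-1})\ot\OO(-s_i\zeta)$. The sheaf $Q_i$ is torsion free and trivial on the general fiber, and $c_1(Q_i)=q_i\ell$ with $q_i=c_1(F_i/F_{i-1})\cdot\sigma$. The direct image of $Q_i(-\sigma)$ on $\P^1$ is zero and its first direct image is torsion. By Riemann--Roch, $\ch_2(Q_i)=\chi(Q_i(-\sigma))\le0$. Hence $\ch_2(F_i/F_{i-1})\le er_is_i^2/2+s_iq_i$, and we sum over $i$.

b) Blow up a point of the line. The pull-back of $F$ to $\F_1$ is trivial on $\sigma$, so $\theta\cdot\sigma\le0$ by (\ref{theta}). The generic splitting type specializes to $(a_j)$, hence is dominated by it, and so $u\le\sum a_j^2$. Now apply a).
\end{proof}

We use the following boundedness theorem, \cite[Theorem 3.3.7]{HL}: on a polarized smooth projective surface, the torsion free sheaves with a given Hilbert polynomial and with maximal slope at most a given number form a bounded family.

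\begin{lemma}\label{bdd}
Let $F$ be a bundle of rank at most $r$ on $\F_e$, $e\le3$, which is $K$-bounded on $\sigma$ and on one fiber.

a) We have $\ch_2(F)\le K'$.

b) If $\ch_2(F)\ge-K$, then $F$ is $K'$-bounded on every fiber.

c) If $\ch_2(F)\ge-K$ and $F$ has the same splitting type on all fibers, then every $F_i/F_{i-1}$ is $K'$-bounded on $\sigma$.
\end{lemma}

\begin{proof}
We have $|s_i|\le K$. A saturated subsheaf $F'\subset F$ is a subbundle outside finitely many points, so $c_1(F')\cdot\sigma$ and $c_1(F')\cdot\ell$ are at most $K\rk F'$. Thus a) follows from Lemma \ref{ruled} a) and (\ref{theta}).

In b), there are finitely many possibilities for $c_1(F)$ and $\ch_2(F)$, and the maximal slope with respect to the ample class $\sigma+(e+1)\ell$ is bounded. So $F$ lies in a bounded family, which gives b).

In c), Lemma \ref{ruled} a) and (\ref{theta}) bound each $c_1(F_i)\cdot\sigma$ from below as well. The bundle $F_i|_\sigma$ therefore has bounded degree and splitting degrees at most $K$, so all its splitting degrees are bounded. Its quotient $(F_i/F_{i-1})|_\sigma$ has bounded degree and splitting degrees bounded from below, which gives c).
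\end{proof}

\subsection{An effective form of the BVT Theorem}

Coand\u a and Trautmann \cite{CT} proved the following: if a bundle $F$ on $\P^n$, $n\ge2$, extends to $\P^{n+m}$ for some $m>\sum_{i>0}\dim\Ext^1(F,F(-i))$, then $F$ is a direct sum of line bundles.

\begin{propn}\label{bvt}
Let $F$ be a bundle of rank at most $r$ on $\P^m$, which is $K$-bounded on some line and satisfies $|\ch_2(F)|\le K$. If $m\ge K'$, then $F$ is a direct sum of line bundles.
\end{propn}

\begin{proof}
Let $\bar F$ be the restriction to a plane containing the line. Its maximal slope is at most $K$, and there are finitely many possibilities for its Chern classes. So $\bar F$ lies in a bounded family. By Serre duality and Serre vanishing, $\sum_{i>0}\dim\Ext^1(\bar F,\bar F(-i))$ is bounded on this family. Hence $\bar F$ splits when $m$ is large. By Horrocks' theorem a bundle which splits on a plane splits, see \cite[Chapter I, \S2.3]{OSS}.
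\end{proof}

\section{The case of a single morphism}

For $\beta\in I$, a {\em $\beta$-subgrassmannian} of $X$ is the image under $\pi$ of a fiber of $\BB\to G/P_{\Pi\setminus\{\beta\}}$. It is a generalized grassmannian, defined by $\alpha$ and the component of $\Pi\setminus\{\beta\}$ containing $\alpha$. Its fourth Betti number is $b_4(X)-1$. In $G(k,n)$, $1<k<n-1$, these are the maximal projective subspaces. We call a morphism to $X$ {\em nondegenerate} if it is not constant and its image lies in no $\beta$-subgrassmannian, for any $\beta\in I$.

\begin{thm}\label{one}
Let $F$ be a vector bundle on a generalized grassmannian $Y$ with $\dim Y\ge2$. There is a number $n_0$ with the following property. Let $\ff:Y\to X$ be a nondegenerate morphism, of any degree, to a generalized grassmannian with $\dim X\ge n_0$. Then every bundle $E$ on $X$ with $\ff^*E\simeq F$ is a direct sum of irreducible homogeneous bundles.
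\end{thm}

We first bound the generic splitting type and the second Chern character of $E$. We then show that such bounds force homogeneity in large dimension.

\subsection{Bounds for the invariants}

\begin{lemma}\label{test}
Let $\ff:Y\to X$ be nondegenerate, with $\dim Y\ge2$ and $G$ classical. For every $\beta\in I$ there are a morphism $g:\P^2\to Y$ of degree at most $6$ and a line $C\subset\P^2$ such that $\ff g(C)$ lies in no $\beta$-subgrassmannian.
\end{lemma}

\begin{proof}
Since $G$ is classical, a $\beta$-subgrassmannian consists of the (isotropic) subspaces which contain, or are contained in, a fixed one. From this description one sees that two distinct $\beta$-subgrassmannians have at most one common point.

Suppose that the Lemma fails for $\beta$. By (F4), every translate of a Schubert surface of $Y$ is the image of a morphism $g_0:\P^2\to Y$ of degree at most $3$. Every smooth conic is the image of a line under an endomorphism of $\P^2$ of degree $2$. Hence $\ff g_0$ maps every smooth conic into a $\beta$-subgrassmannian. The conics through two fixed points with distinct images are all mapped into the same one, so the whole plane is mapped into it. Two such surfaces in $Y$ with a common line are mapped into the same $\beta$-subgrassmannian, because $\ff$ is finite. By (F2), so is all of $Y$, a contradiction.
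\end{proof}

\begin{lemma}\label{lift}
Let $f:\P^2\to X$ have degree $d\ge1$, write $f_*[\P^2]=\sum_{\beta\in I}p_\beta\,\pi_*[\Sigma_{\alpha\beta}]$, and let $C\subset\P^2$ be a line. Then $f|_C$ has a lift to $\BB$ whose class $\lambda$ satisfies
\begin{equation}\label{q}
2p_\beta-d\lambda_\beta\ \ge\ \lambda_\beta\max(0,d-2\lambda_\beta)\qquad\text{for all }\beta\in I.
\end{equation}
\end{lemma}

\begin{proof}
Lifts exist because $\pi$ is Zariski locally trivial, and they all have $\lambda_\alpha=d$. Choose one with $\sum\lambda_\gamma$ minimal. For $\gamma\ne\alpha$, the $\gamma$-lines through its points form a ruled surface over $C$, in which the lift is a section with self-intersection $\langle\gamma,\lambda\rangle$. Every section of this surface is a lift of $f|_C$, some section has nonpositive self-intersection, and the classes of two sections differ by a multiple of $\gamma^\vee$. By minimality,
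\begin{equation}\label{anti}
\langle\gamma,\lambda\rangle\le0\qquad\text{for all }\gamma\in\Pi\setminus\{\alpha\}.
\end{equation}

Fix $\beta\in I$. Let $\Gamma$ be the component of $\Pi\setminus\{\alpha\}$ containing $\beta$, and let $R$ be its root system. Normalize the invariant scalar product on the span of the coroots by $(\alpha^\vee,\beta^\vee)=-1$; then $(\beta^\vee,\beta^\vee)\le2$. For $x=\sum x_\gamma\gamma^\vee$ put $x'=\sum_{\gamma\in\Gamma}x_\gamma\gamma^\vee$, and consider the quadratic form
$$\tau(x)=x_\alpha x_\beta-\tfrac12(x',x').$$
It is a polynomial in the $\omega_\gamma$, so it defines a class $\tau\in H^4(\BB,\Q)$. On $\Sigma_{\alpha\beta}$ we have $\omega_\alpha\omega_\beta=1$ and $\omega_\beta^2=0$, and the other $\omega_\gamma$ vanish. Hence $\tau\cdot\Sigma_{\alpha\beta}=1$. Similarly $\tau\cdot\Sigma_{\alpha\beta'}=0$ for $\beta'\in I\setminus\{\beta\}$.

Let $x''$ be the orthogonal projection of $x$ to the span of the coroots of $\Gamma$. Then $x''=x'+x_\alpha(\alpha^\vee)''$, and therefore
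$$\tau(x)=A_1x_\alpha^2-\tfrac12(x'',x'')=A_1x_\alpha^2-\tfrac12A_2\sum_{\gamma\in R}\langle\gamma,x\rangle^2$$
for constants $A_1$ and $A_2>0$; here we use that $R$ is irreducible. Let $M$ be the homogeneous bundle on $X$ given by the simple ideal of the Levi algebra with root system $R$. The bundle $\pi^*M$ is filtered by the $\LL_\gamma$, $\gamma\in R$, and by trivial line bundles. Thus $\tau=\pi^*(A_1h^2-A_2\ch_2(M))$, and Lemma \ref{ruled} b) gives
$$p_\beta=A_1d^2-A_2\ch_2(f^*M)\ge\tau(\lambda).$$
Finally, by (\ref{anti}),
$$2\tau(\lambda)-d\lambda_\beta=-(\lambda,\lambda')=-\sum_{\gamma\in\Gamma}\lambda_\gamma(\gamma^\vee,\lambda)\ge-\lambda_\beta(\beta^\vee,\lambda),$$
and $(\beta^\vee,\lambda)\le\min(0,2\lambda_\beta-d)$.
\end{proof}

\begin{propn}\label{key}
Let $E$ be a bundle of rank at most $r$ on $X$ with $c_1(E)=0$. Let $f:\P^2\to X$ be a nonconstant morphism and $C\subset\P^2$ a line. Suppose that $f^*E$ is $K$-bounded on $C$ and that $|\ch_2(f^*E)|\le K$.

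a) The bundle $E$ is $K'$-bounded on the general line of $X$.

b) If $\beta_0\in I$ and $f(C)$ lies in no $\beta_0$-subgrassmannian, then $|\ch_2(\pi^*E)\cdot\Sigma_{\alpha\beta_0}|\le K'$.
\end{propn}

\begin{proof}
Let $d$, $p_\beta$ and $\lambda$ be as in Lemma \ref{lift}. Let $F_i$ be the relative Harder--Narasimhan filtration of $\pi^*E$ along the $\alpha$-lines, with invariants $s_i$, $r_i$, $u$, $\theta$. By (F3),
\begin{equation}\label{deg}
\langle c_1(F_i),\lambda\rangle\le rK.
\end{equation}

a) The relative tangent bundle $T_\pi$ is filtered by line bundles $\LL_\gamma$, where $\gamma$ runs over the positive roots of the Levi factor. These have degree at least $-3$ on $\alpha$-lines. Suppose $s_i-s_{i+1}>3$. Then the second fundamental form $T_\pi\ot F_i\to\pi^*E/F_i$ vanishes on the general $\alpha$-line. So $F_i$ is constant along the fibers of $\pi$, and is the pull-back of a saturated subsheaf of $E$. Hence $c_1(F_i)=a\omega_\alpha$ with $a=\sum_{j\le i}r_js_j$. Since $\sum_jr_js_j=0$, we have $a\ge(s_i-s_{i+1})/2$, while $ad\le rK$ by (\ref{deg}). So in every case $s_i-s_{i+1}\le\max(3,2rK)$. This bounds all $s_i$, and hence $u$.

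b) Write $\theta=u\omega_\alpha-\sum_{\gamma\ne\alpha}y_\gamma\omega_\gamma$, and for $\gamma\ne\alpha$ put
$$\delta_\gamma=\big(\tfrac u2\,\omega_\alpha^2-\ch_2(\pi^*E)\big)\cdot\Sigma_{\alpha\gamma}.$$
As $\pi^*E$ is trivial on $\gamma$-lines, (F3) and (\ref{theta}) give $y_\gamma\ge0$. On a general translate of $\Sigma_{\alpha\gamma}$, the $F_i$ restrict to the relative Harder--Narasimhan filtration outside finitely many points. So Lemma \ref{ruled} a) gives $y_\gamma\le\delta_\gamma$. If $\gamma\notin I$, then $\pi(\Sigma_{\alpha\gamma})$ is a line, so $\delta_\gamma=y_\gamma=0$.

By (\ref{theta}), (\ref{deg}) and a), we have $\langle\theta,\lambda\rangle\le K_1$. Therefore
\begin{equation}\label{low}
\sum_{\beta\in I}\delta_\beta\lambda_\beta\ge ud-K_1.
\end{equation}
Evaluating $\frac u2h^2-\ch_2(E)$ on $f_*[\P^2]$ gives
\begin{equation}\label{up}
\sum_{\beta\in I}2\delta_\beta p_\beta\le ud^2+2K.
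\end{equation}
Now subtract $d$ times (\ref{low}) from (\ref{up}). The terms in $d^2$ cancel:
\begin{equation}\label{diff}
\sum_{\beta\in I}\delta_\beta(2p_\beta-d\lambda_\beta)\le2K+dK_1.
\end{equation}
By (\ref{q}), all terms on the left of (\ref{up}) and (\ref{diff}) are nonnegative.

The hypothesis on $f(C)$ implies $\lambda_{\beta_0}\ge1$. If $\lambda_{\beta_0}\le d/4$, then $2p_{\beta_0}-d\lambda_{\beta_0}\ge d/2$ by (\ref{q}), and (\ref{diff}) gives $\delta_{\beta_0}\le4K+2K_1$. If $\lambda_{\beta_0}>d/4$, then $2p_{\beta_0}\ge d^2/4$ by (\ref{q}), and (\ref{up}) gives $\delta_{\beta_0}\le4u+8K$. Since $\delta_{\beta_0}\ge0$ and $u$ is bounded, b) follows.
\end{proof}

\subsection{Bounded bundles in large dimension}\label{ssb}

\begin{lemma}\label{unif}
Let $\Gamma\subset\Pi$ be connected, and let $\alpha\notin\Gamma$ be a neighbor of $\beta\in\Gamma$. Let $F$ be a bundle of rank at most $r$ on $\BB$ which is trivial on all $\gamma$-lines for $\gamma\in\Gamma$, and suppose $|\ch_2(F)\cdot\Sigma_{\alpha\beta}|\le K$. If $|\Gamma|\ge K'$, then $F$ has the same splitting type on all $\alpha$-lines on which it is $K$-bounded.
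\end{lemma}

\begin{proof}
We may assume $m:=|\Gamma|\ge\max(9,r)$. Then $G$ is classical, and its Dynkin diagram shows that $\Gamma$ contains a chain of type $A_{m-1}$ starting at $\beta$. By (F1) we regard $F$ as a bundle on $G/P_\Gamma$. Let $g:\P^m\to G/P_\Gamma$ be given by (F4). Any $\alpha$-line is covered with degree $e\le3$ by a line of $\P^m$ under a translate $g'$ of $g$. If $F$ is $K$-bounded on this $\alpha$-line, then $g'^*F$ splits by Proposition \ref{bvt}, provided $m$ is large. The degrees of the summands are determined by the Chern classes of $g'^*F$, and these do not depend on the translate.
\end{proof}

We call a bundle $F$ on $\BB$ {\em $K$-bounded} if it is $K$-bounded on all $\gamma$-lines for all $\gamma\in\Pi$, and $|\ch_2(F)\cdot\Sigma_{\gamma\gamma'}|\le K$ for all $\gamma\ne\gamma'$.

\begin{lemma}\label{filt}
Let $\Gamma\subset\Pi$ be connected, and let $F$ be a $K$-bounded bundle of rank at most $r$ on $\BB$ which is trivial on all $\gamma$-lines for $\gamma\in\Gamma$. If $|\Gamma|\ge K'$, then $F$ is filtered by line bundles $\LL_\mu$ with $\langle\mu,\gamma^\vee\rangle=0$ for all $\gamma\in\Gamma$.
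\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Let $\Gamma'\supset\Gamma$ be the largest connected set such that, for each $\gamma\in\Gamma'$, the restriction of $F$ to every $\gamma$-line has the form $\OO(a_\gamma)^{\rk F}$. Put $\nu=\sum_{\gamma\in\Gamma'}a_\gamma\omega_\gamma$. The bundle $F\ot\LL_{-\nu}$ is trivial on the $\gamma$-lines for $\gamma\in\Gamma'$. It is $K_1$-bounded, because only two fundamental weights are nonzero on each $\Sigma_{\gamma\gamma'}$. If $\Gamma'=\Pi$, it is trivial by (F1), and we are done.

Otherwise let $\alpha\notin\Gamma'$ be adjacent to $\Gamma'$. By Lemma \ref{unif} applied to $F\ot\LL_{-\nu}$, the bundle $F$ has the same splitting type on all $\alpha$-lines. Its relative Harder--Narasimhan filtration along them thus consists of subbundles $F_i$. It has at least two steps, by the maximality of $\Gamma'$. It remains to check that the bundles $F_i/F_{i-1}$ satisfy the hypotheses, with another constant in place of $K$.

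They are $K$-bounded on $\alpha$-lines. For $\gamma\neq\alpha$, every $\gamma$-line is the section $\sigma$ of a translate of $\Sigma_{\alpha\gamma}$, so they are $K_2$-bounded on it by Lemma \ref{bdd} c). By Lemma \ref{bdd} a), the numbers $\ch_2(F_i/F_{i-1})\cdot\Sigma_{\gamma\gamma'}$ are bounded from above. Their sum over $i$ is at least $-K$, so they are also bounded from below.

Finally, $F$ is trivial on each fiber $Z$ of $\BB\to G/P_\Gamma$, so $F_i$ defines a morphism from $Z$ to a grassmannian of dimension less than $r^2$. The variety $Z$ is the flag variety of a simple group of rank $|\Gamma|$. The Stein factorization of a nonconstant morphism from $Z$ passes through a partial flag variety, which has dimension at least $|\Gamma|$. So our morphism is constant if $|\Gamma|\ge r^2$, and then $F_i/F_{i-1}$ is trivial on $Z$.
\end{proof}

\begin{propn}\label{large}
Let $E$ be a bundle of rank at most $r$ on $X$ which is $K$-bounded on one line and satisfies $|\ch_2(\pi^*E)\cdot\Sigma_{\alpha\beta}|\le K$ for all $\beta\in I$. If $\dim X\ge K'$, then $E$ is a direct sum of irreducible homogeneous bundles.
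\end{propn}

\begin{proof}
Let $\Gamma$ be a largest component of $\Pi\setminus\{\alpha\}$, and let $\beta\in\Gamma\cap I$. Then $|\Gamma|$ is large when $\dim X$ is large.

Suppose that $\pi^*E$ is $K$-bounded on one fiber of a translate of $\Sigma_{\alpha\gamma}$. By Lemma \ref{bdd} b) it is $K_1$-bounded on all fibers, and by Lemma \ref{unif} it has the same splitting type on all of them. So by (F2), $\pi^*E$ is $K$-bounded on all $\alpha$-lines. It is trivial on the other Schubert lines, and $\pi$ maps $\Sigma_{\gamma\gamma'}$ onto a surface only if $\gamma=\alpha$ and $\gamma'\in I$. Thus $\pi^*E$ is $K$-bounded. By Lemma \ref{filt}, it is filtered by line bundles $\LL_\mu$ with $\langle\mu,\beta^\vee\rangle=0$.

For a weight $\nu$, let $z(\nu)\in\Q$ be the coefficient of $\alpha$ in the expansion of $\nu$ in simple roots. It is positive on nonzero dominant weights. By the Bott--Borel--Weil Theorem, $H^0(\LL_\nu)\ne0$ only if $\nu$ is dominant. Moreover $H^1(\LL_\nu)\ne0$ only if $\nu=\eta-c\gamma$ with $\eta$ dominant, $\gamma\in\Pi$ and $c=\langle\eta,\gamma^\vee\rangle+1$, and then $H^1(\LL_\nu)\simeq H^0(\LL_\eta)$. If $\langle\nu,\beta^\vee\rangle=0$, then $\gamma\ne\alpha$, and so $z(\nu)=z(\eta)$. For weights $\nu$ with $\langle\nu,\beta^\vee\rangle=0$ we conclude:

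(i) $H^1(\LL_\nu)=0$ if $z(\nu)<0$;

(ii) $H^1(\LL_\nu)$ is a trivial $G$-module if $z(\nu)=0$;

(iii) $H^1(\LL_\nu)=0$ if $\langle\nu,\gamma^\vee\rangle\ge0$ for all $\gamma\in\Pi\setminus\{\alpha\}$.

By (i) we can reorder the filtration so that $z$ does not increase from subbundles to quotients. For $a\in\Q$, let $F^a\subset\pi^*E$ be the subbundle filtered by the $\LL_\mu$ with $z(\mu)\ge a$. The bundle $T_\pi$ is filtered by line bundles with $z=0$, and $H^0(\LL_\nu)=0$ when $z(\nu)<0$. Hence the second fundamental form $T_\pi\ot F^a\to\pi^*E/F^a$ vanishes, and $F^a$ is the pull-back of a subbundle of $E$. We obtain a filtration of $E$ with quotients $E^a$, where $\pi^*E^a$ is filtered by line bundles with $z=a$.

The bundle $\pi^*E^a$ is $G$-equivariant. Indeed, suppose that one step $F'$ of its filtration is an equivariant iterated extension of line bundles, and let $\LL_\mu$ be the next quotient. By (ii), the $G$-module $\Ext^1(\LL_\mu,F')$ has only trivial composition factors. Since $G$ is simple, every extension class is invariant, and is therefore the class of an equivariant extension.

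It follows that $E^a=\pi_*\pi^*E^a$ is homogeneous. All weights of the corresponding module over $P_{\Pi\setminus\{\alpha\}}$ have the same value of $z$, so the unipotent radical acts trivially. Thus $E^a$ is a direct sum of irreducible homogeneous bundles, all of whose weights vanish on $\beta^\vee$. Consequently $(E^a)^*\ot E^{a'}$ is a direct sum of bundles $\pi_*\LL_\nu$ with $\nu$ as in (iii). Hence $\Ext^1(E^a,E^{a'})=0$, and the filtration of $E$ splits.
\end{proof}

\noindent{\em Proof of Theorem \ref{one}}.
We may assume that $G$ is classical. For $\beta\in I$ take $g$ and $C$ from Lemma \ref{test}. Since $\deg g\le6$, there are finitely many possibilities for the class $g_*[\P^2]$. Also, $F(j)$ and $F^*(j)$ are globally generated for some $j$. Hence there is a number $K$, depending only on $F$, such that $g^*(F\oplus F^*)$ is $K$-bounded on $C$ and $|\ch_2(g^*(F\oplus F^*))|\le K$. Apply Proposition \ref{key} to $E\oplus E^*$ and $f=\ff g$, for each $\beta$. This bounds the generic splitting type of $E$ and all numbers $\ch_2(\pi^*E)\cdot\Sigma_{\alpha\beta}$ in terms of $F$ alone. Proposition \ref{large} completes the proof. \qed

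\section{The case of inductive limits}

From now on (\ref{seq}) is a sequence of nonconstant morphisms of generalized grassmannians. Nothing is lost by this assumption: if infinitely many morphisms are constant, all bundles are trivial. A vector bundle $E$ on (\ref{seq}) consists of bundles $E_N$ on $X_N$ and isomorphisms $\ff_N^*E_{N+1}\simeq E_N$. Principal bundles are defined in the same way. Two sequences are {\em equivalent} if one is obtained from the other by inserting and omitting terms. Equivalent sequences have the same inductive limit and the same vector bundles.

\subsection{Homogeneity}

\begin{thm}\label{hom}
Assume that infinitely many $\ff_N$ are not isomorphisms.

a) Let $b_4(X_N)\le2$ for all $N$, as is the case for ordinary grassmannians. Then, for every vector bundle $E$ on (\ref{seq}) and all large $N$, the bundle $E_N$ is a direct sum of irreducible homogeneous bundles.

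b) In general the same conclusion holds after (\ref{seq}) is replaced by an equivalent sequence of generalized grassmannians, which does not depend on $E$.
\end{thm}

\begin{lemma}\label{ss}
If (\ref{seq}) is twisted, then $c_1(E_N)=0$ for all $N$, and $E_N$ is slope semistable for large $N$.
\end{lemma}

\begin{proof}
The class $c_1(E_N)$ is divisible by arbitrarily large integers, so it is zero. Let $E_1$ be $K$-bounded on a line of $X_1$. The image of this line in $X_N$ has degree $d_N\to\infty$. By (F3), a saturated subsheaf of $E_N$ with positive first Chern class can exist only if $d_N\le K\rk E$.
\end{proof}

\noindent{\em Proof of Theorem \ref{hom}}.
The dimensions of the $X_N$ do not decrease. Suppose first that they are bounded; we may assume that all of them equal $n$. If $\deg\ff_N=1$, then $h^n$ on $X_N$ equals $h^n$ on $X_{N+1}$ times the number of sheets of $\ff_N$. So in a linear sequence almost all $\ff_N$ would be isomorphisms. Hence the sequence is twisted.

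We show that $E$ is then trivial. For $n=1$ this follows from Lemma \ref{ss}. For $n\ge2$, the ratio $\ch_2(E_N)h^{n-2}/h^n$ is divided by $(\deg\ff_N)^2$ when $N$ increases by one. Its denominator is bounded, since there are finitely many generalized grassmannians of dimension $n$. So it vanishes. By \cite[Theorem 2]{Si}, a semistable bundle with $c_1=0$ and $\ch_2\cdot h^{n-2}=0$ is an iterated extension of stable bundles with vanishing Chern classes. These are flat by the Uhlenbeck--Yau Theorem. As $X_N$ is simply connected and $H^1(\OO_{X_N})=0$, the bundle $E_N$ is trivial for large $N$.

Now let $\dim X_N\to\infty$; we may assume that all $\dim X_N\ge2$. Call the sequence {\em reduced} if there is an $M$ such that $X_M\to X_N$ is nondegenerate for all $N>M$. For a reduced sequence the conclusion follows from Theorem \ref{one}, with $Y=X_M$ and $F=E_M$.

If the sequence is not reduced, there are $M_1<M_2<\cdots$ and subgrassmannians $X'_j\subset X_{M_{j+1}}$ containing the image of $X_{M_j}$. The $X'_j$ form an equivalent sequence, and $b_4(X'_j)=b_4(X_{M_{j+1}})-1$. When $b_4=1$ the subgrassmannians are lines, so a sequence with $b_4=1$ throughout is reduced. Hence we reach a reduced sequence in at most two steps. This proves b).

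In a), if the sequence is not reduced, then $b_4(X'_j)=1$. The Levi subgroup attached to $X'_j$ then has a single simple factor, whose rank tends to infinity. For large $j$, an irreducible homogeneous bundle of rank at most $\rk E$ on $X'_j$ is therefore a line bundle. Thus every $E_N$ is a direct sum of line bundles. \qed

\subsection{Twisted sequences}

\begin{thm}\label{main}
Let (\ref{seq}) be a twisted sequence of generalized grassmannians. There are a group $H$ and a principal $H$-bundle $\PP$ on (\ref{seq}) such that $V\mapsto\PP\times^HV$ is an equivalence between finite dimensional $H$-modules and vector bundles on (\ref{seq}). The group $H$ is trivial or is one of
$$PGL(k),\ k\ge2,\qquad SO(m),\ m\ge4,\qquad Sp(m),\ m\ge2\text{ even}.$$
Each of these groups occurs.
\end{thm}

\begin{proof}
We may assume that a nontrivial bundle exists. By the proof of Theorem \ref{hom}, $\dim X_N\to\infty$, and we may assume that the sequence is reduced. Choose compatible base points $x\in X_N$, write $X_N=G_N/P_N$ with $P_N$ the stabilizer of $x$, and let $\bar L_N$ be the quotient of $P_N$ by its radical. Let $H_N$ be the quotient of $\bar L_N$ by a simple factor of largest rank. For large $N$ the group $G_N$ is classical. Then $H_N$ is trivial, or is the structure group $PGL(k)$ of a projectivized tautological bundle, or is the structure group $SO(m)$ or $Sp(m)$ of the bundle $S^\perp/S$ on an isotropic grassmannian. In particular a nontrivial $H_N$ has a simple Lie algebra or equals $SO(4)$.

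Let $E$ be a bundle on (\ref{seq}), and let $N$ be large. By Theorem \ref{hom} and Lemma \ref{ss}, $E_N$ is a direct sum of irreducible homogeneous bundles with $c_1=0$. It is therefore associated with a representation of $\bar L_N$ on $E_x$. The rank of the largest simple factor tends to infinity, so this representation factors through $H_N$. Let $H_N(E)\subset GL(E_x)$ be its image.

For an $H_N$-module $V$, the sections of the associated bundle on $X_N$ are the invariants in $V$. This follows from the Borel--Weil Theorem, because a dominant weight with $z=0$ is zero. A reductive subgroup of $GL(E_x)$ is the stabilizer of its invariant tensors. Hence $H_N(E)$ is the stabilizer of the values at $x$ of all global sections of the bundles $E_N^{\ot a}\ot(E_N^*)^{\ot b}$. Since sections on $X_{N+1}$ pull back to $X_N$, we get $H_N(E)\subset H_{N+1}(E)$. These groups are connected, so they stabilize to a semisimple group $H(E)$.

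Consider the isomorphisms from $E_x$ to the fibers of $E_N$ which respect all these global sections. For large $N$ they form compatible principal $H(E)$-bundles. This defines a principal $H(E)$-bundle $\PP(E)$ on (\ref{seq}), with which $E$ is associated. On $X_N$, for large $N$, it is induced from $G_N\to X_N$ by the surjection $P_N\to H_N\to H(E)$.

If $E$ is nontrivial, then $H(E)\ne1$, and so $\dim H_N\le\max(6,\dim H(E))$ for large $N$. Hence the groups $H(E')$, for all bundles $E'$, fall into finitely many isomorphism classes. Choose $E$ such that $H=H(E)$ has maximal dimension and, subject to this, a center of maximal order. Put $\PP=\PP(E)$. For every $E'$, the surjection $H(E\oplus E')\to H$ is then an isomorphism. Thus $E'$ is associated with $\PP$ and an $H$-module. The description of sections above shows that the functor $V\mapsto\PP\times^HV$ is fully faithful. So it is an equivalence.

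It remains to identify $H$. If $\dim H<\dim H_N$ for infinitely many $N$, then $H$ is a three dimensional quotient of $SO(4)$, so $H\simeq PGL(2)$. Otherwise $H_N\to H$ is an isogeny for large $N$. Passing to a subsequence, we may assume that all these isogenies are the same covering $\tilde H\to H$. On each $X_N$ the bundle $\PP$ then lifts to a homogeneous $\tilde H$-bundle. Such a lift is unique up to isomorphism, because $X_N$ is simply connected. So the lifts form an $\tilde H$-bundle on the sequence. A faithful representation of $\tilde H$ yields a bundle $E'$ with $H(E')\simeq\tilde H$. By maximality $H=\tilde H\simeq H_N$, so $H$ is in the list. The examples below realize all groups in the list.
\end{proof}

\begin{thm}\label{grass}
Let (\ref{seq}) be a twisted sequence of grassmannians $X_N=G(k_N,n_N)$, where $k_N\le n_N-k_N$, and let $S_N$ be the tautological bundle of rank $k_N$. Consider the following condition: there is a $k\ge2$ such that, for all large $N$, we have $k_N=k$ and
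$$\ff_N^*S_{N+1}\simeq S_N\ot\OO(a_N)\qquad\text{or}\qquad\ff_N^*S_{N+1}\simeq S_N^*\ot\OO(a_N)$$
for some integer $a_N$. If this condition holds, then $H=PGL(k)$, and for large $N$ the bundle $\PP$ on $X_N$ corresponds to $\P(S_N)$ or $\P(S_N^*)$. If it fails, every vector bundle on (\ref{seq}) is trivial.
\end{thm}

\begin{proof}
If the condition holds, the bundles $\End S_N$ form a vector bundle on (\ref{seq}), which is nontrivial on lines.

Conversely, suppose that there is a nontrivial bundle. By the proof of Theorem \ref{hom} a), the sequence has $\dim X_N\to\infty$ and is reduced. (Otherwise all $E_N$ would be sums of line bundles, hence trivial by Lemma \ref{ss}.) So the proof of Theorem \ref{main} applies to the sequence itself, with $H_N=PGL(k_N)$. This group has no proper nontrivial quotients, so $H_N\to H$ is an isomorphism for large $N$. Therefore $k_N$ is eventually constant, and $\P(\ff_N^*S_{N+1})$ is obtained from $\P(S_N)$ by an automorphism of $PGL(k)$. Up to inner automorphisms, this is the identity or the passage to the dual. Finally, bundles with isomorphic projectivizations differ by a line bundle.
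\end{proof}

In particular, the triviality asserted in \cite{PT3} is correct whenever $k_N$ is not eventually constant. It is also correct for bundles of rank two, in agreement with \cite{PT1}, since $PGL(k)$ has no nontrivial representation of dimension two.

We close with examples. A twisted sequence of projective spaces has $H=1$, which is the theorem of Donin and Penkov. The iteration of (\ref{ex}) has $H=PGL(k)$.

Let $V$ carry a nondegenerate symmetric or skew form, and let $\dim V=2k+m$, with $m\ge4$ in the symmetric case and $m\ge2$ in the skew case. Give $V\oplus V^*$ the standard form of the same type. For an isotropic subspace $W\subset V$ of dimension $k$, let $W^0\subset V^*$ be its annihilator. The map
$$W\mapsto W\oplus(W\oplus W^0)\subset V\oplus(V\oplus V^*)$$
is a closed immersion of isotropic grassmannians of degree $3$. Since $W\oplus W^0$ is Lagrangian in $V\oplus V^*$, it pulls $S^\perp/S$ back to $S^\perp/S$. Its iteration is therefore a twisted sequence with $H=SO(m)$ or $H=Sp(m)$. The case of $Sp(2)$ gives a nontrivial bundle of rank two.

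Finally, the words ``for large $N$'' cannot be removed from Theorem \ref{hom}. Let $F$ be the null correlation bundle on $\P^3$. A twist of $F$ defines an embedding $\P^3\to G(2,V)$, which we place in front of the iteration of (\ref{ex}). The bundle $\End S$ restricts to $\End F$ on $\P^3$. This bundle has jumping lines, so it is not homogeneous.

\section{Conclusion}

Theorems \ref{main} and \ref{grass} describe all vector bundles on twisted sequences of Picard number one. Two questions remain open.

The first is whether the change of sequence in Theorem \ref{hom} b) is ever necessary. It concerns only the grassmannians of isotropic $k$-planes in an orthogonal space of dimension $2k+4$, since these are the only generalized grassmannians of large dimension with $b_4=3$. It has no effect on the inductive limit or on its bundles.

The second concerns higher Picard number. Consider a sequence of arbitrary flag varieties $G_N/P_N$ whose inductive limit has zero Picard group. Do its vector bundles form the category of representations of a pro-semisimple group? Lemma \ref{filt} is available in this generality, but we do not know an analog of Proposition \ref{key}.

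\begin{thebibliography}{PT4}
\bibitem[BV]{BV} W. Barth, A. Van de Ven, A decomposability criterion for algebraic 2-bundles on projective spaces, Invent. Math. 25 (1974), 91--106.
\bibitem[CT]{CT} I. Coand\u a, G. Trautmann, The splitting criterion of Kempf and the Babylonian tower theorem, Comm. Algebra 34 (2006); arXiv:math/0411636.
\bibitem[DP]{DP} J. Donin, I. Penkov, Finite rank vector bundles on inductive limits of Grassmannians, Int. Math. Res. Not. (2003), 1871--1887.
\bibitem[DFG]{DFG} R. Du, X. Fang, Y. Gao, Vector bundles on rational homogeneous spaces, arXiv:2007.06816.
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, The geometry of moduli spaces of sheaves, 2nd ed., Cambridge University Press, 2010.
\bibitem[OSS]{OSS} C. Okonek, M. Schneider, H. Spindler, Vector bundles on complex projective spaces, Birkh\"auser, 1980.
\bibitem[P]{P} X. Pan, Triviality and split of vector bundles on rationally connected varieties, arXiv:1310.5774.
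\bibitem[PT1]{PT1} I. Penkov, A. S. Tikhomirov, Rank 2 vector bundles on ind-Grassmannians, arXiv:0710.0905.
\bibitem[PT2]{PT2} I. Penkov, A. S. Tikhomirov, Triviality of vector bundles on sufficiently twisted ind-Grassmannians, arXiv:0706.3912.
\bibitem[PT3]{PT3} I. Penkov, A. S. Tikhomirov, Triviality of vector bundles on twisted ind-Grassmannians, Sb. Math. 202:1 (2011), 61--99.
\bibitem[PT4]{PT4} I. Penkov, A. S. Tikhomirov, On the Barth--Van de Ven--Tyurin--Sato theorem, Sb. Math. 206:6 (2015), 814--848.
\bibitem[S1]{S1} E. Sato, On the decomposability of infinitely extendable vector bundles on projective spaces and Grassmann varieties, J. Math. Kyoto Univ. 17 (1977), 127--150.
\bibitem[S2]{S2} E. Sato, On infinitely extendable vector bundles on $G/P$, J. Math. Kyoto Univ. 19 (1979), 171--189.
\bibitem[Si]{Si} C. Simpson, Higgs bundles and local systems, Publ. Math. IH\'ES 75 (1992), 5--95.
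\bibitem[T]{T} A. N. Tyurin, Vector bundles of finite rank over infinite varieties, Math. USSR Izv. 10 (1976), 1187--1204.
\end{thebibliography}

\end{document}
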